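# RESOLUTION OF THE IDENTITY BY COHERENT STATES FOR DYNAMICAL SUPERALGEBRAS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The invariant integral of the coherent state projectors is evaluated for every finite dimensional irreducible representation of a basic classical Lie superalgebra and every parabolic subalgebra. It vanishes unless the isotropy subalgebra accounts for all the atypicality of the representation. In that case it is the identity times a Weyl group index and an explicit product over roots. Hence highest weight coherent states resolve the identity, for some choice of raising operators, if and only if the representation is tame in the sense of Kac and Wakimoto. The states supermanifold is shown to be Kähler whether or not a star representation exists. The theory is applied to unitary and orthosymplectic examples.

## 1. INTRODUCTION

Coherent states for a Lie group were defined by Perelomov$^{1}$ as the orbit of a vector in an irreducible representation. By Schur's lemma the integral of their projectors is a multiple $k$ of the identity, and for a compact group $k>0$. The expansion of states, the reproducing kernel and the path integral all require division by $k$.

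Pelizzola and Topi$^{2}$ extended the construction to a general Lie superalgebra. They concluded that these supercoherent states (SCS) still resolve the identity. They also conjectured that the states supermanifold can be Kähler only for star representations. Their argument does give a multiple of the identity, but a Berezin integral has no positivity and the multiple can be zero. This happens already in the three dimensional representation of $su(2|1)$.

Resolutions of the identity are known for particular families, such as noncompact orthosymplectic supergroups$^{3,4,5}$, Cartan superdomains$^{6}$ and projective superspaces$^{7}$. Two extreme situations are understood more generally.

* When the isotropy group is a torus, the problem is governed by Gorelik's ghost centre$^{8,9}$, and the resulting product is of the type found by Alldridge and Schmittner$^{10}$ for the $c$-function. Only typical representations then have $k\ne0$.
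* When the representation is trivial, $k$ is the volume of a flag supermanifold. Such volumes were studied by Voronov$^{11}$ and by Serganova, Sherman and Vaintrob$^{12,13,14}$.

To our knowledge, neither a formula nor a nonvanishing criterion has been given for a general atypical representation.

Here we give both, for all finite dimensional irreducible representations of the basic classical superalgebras. We allow any Borel subalgebra, and we include vector coherent states$^{15}$, whose base vector is replaced by a multiplet. For Perelomov states the criterion selects exactly the tame representations of Kac and Wakimoto$^{16}$.

The method combines the localization of Schwarz and Zaboronsky$^{17}$, which was applied to volumes in Refs. 12 and 13, with known properties of the Duflo–Serganova functor$^{18}$. The underlying reduction to a smaller coset is familiar from sigma models$^{19}$. Ref. 13 treats isolated zeros only, so we prove the localization formula that we need.

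In Ch. 2 we define the states, state the main theorem and settle the Kähler question. Ch. 3 contains the proof of the theorem. Examples are worked out in Ch. 4, and the results are summarized in Ch. 5.

## 2. COHERENT STATES FOR BASIC SUPERALGEBRAS

### 2.1 Definitions. Invariant measure

We call *basic* a direct sum $\mathfrak g$ of a complex reductive Lie algebra and superalgebras from the list

$$gl(m|n),\quad sl(m|n)\ (m\ne n),\quad osp(m|2n),\quad D(2,1;a),\quad G(3),\quad F(4).$$

Fix a nondegenerate even invariant supersymmetric form $(\,,)$, a Cartan subalgebra $\mathfrak h$ and a Borel subalgebra $\mathfrak b\supset\mathfrak h$. Let $\Delta=\Delta_0\cup\Delta_1$ be the roots, $W$ the Weyl group and $\rho=\rho_0-\rho_1$ the Weyl vector. For $\nu\in\mathfrak h^*$ define $h_\nu$ by $(h_\nu,h)=\nu(h)$. Choose $e_\alpha\in\mathfrak g_\alpha$ and $f_\alpha\in\mathfrak g_{-\alpha}$ with $[e_\alpha,f_\alpha]=h_\alpha$.

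Let $G$ be a corresponding connected supergroup, $T$ its maximal torus, and $K$ a compact form of $G_0$ adapted to $T$. Take $H\in\mathfrak h\cap i\,\mathrm{Lie}\,K$ with $\alpha(H)\ge0$ for all positive roots. The signs of the eigenvalues of $\mathrm{ad}\,H$ give

$$\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n .$$

The Levi subalgebra $\mathfrak l$ is again basic. Its group and Weyl group are denoted by $L$ and $W_{\mathfrak l}$. We have $\rho=\rho_{\mathfrak l}+\rho_{\mathfrak n}$, where $\rho_{\mathfrak n}=\frac12\mathrm{str}\,\mathrm{ad}|_{\mathfrak n}$. Being a character of $\mathfrak l$, the weight $\rho_{\mathfrak n}$ is orthogonal to the roots $\Delta(\mathfrak l)$ and is fixed by $W_{\mathfrak l}$.

Let $V$ be a finite dimensional irreducible module with highest weight $\lambda$ and highest weight vector $|\psi_0\rangle$. The eigenvalues of $H$ on $V$ lie in $\lambda(H)-\mathbb R_{\ge0}$. The eigenspace $U$ of $\lambda(H)$ is an irreducible $\mathfrak l$-module, which we call the *top* of $V$. Let $\Pi$ be the spectral projector of $H$ onto $U$. The coherent state projectors are

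$$\Pi(x)=x\Pi x^{-1},\qquad x\in\mathcal M=G/L .$$

As in Ref. 13, $\mathcal M$ is taken over the compact body $K/(K\cap L)$, with complex valued smooth functions. An odd variable and its conjugate are independent in a Berezin integral, so this covers both the star and the grade star compact forms of Ref. 2.

Perelomov's states arise when $H$ vanishes exactly on those simple roots $\alpha$ with $(\lambda,\alpha)=0$. Then $\dim U=1$ and $\Pi(x)=|x\rangle\langle x|$. Moreover $\mathfrak l$ is the full isotropy subalgebra of $\Pi$. Indeed, suppose that $f_{\gamma+\gamma'}$ annihilates $|\psi_0\rangle$, with $\gamma,\gamma'$ positive and $[e_\gamma,e_{\gamma'}]\ne0$. Commuting with $e_\gamma$ and $e_{\gamma'}$ shows that $f_{\gamma'}$ and $f_\gamma$ annihilate it too, and induction reduces the claim to simple roots.

Write a tangent vector at the origin $o$ as $Y=Y_++Y_-\in\mathfrak n\oplus\mathfrak n^-$, with even part in $\mathrm{Lie}\,K$. The two summands are dual $L$-modules. Hence $\mathcal M$ has an invariant Berezin measure $d\mu$, unique up to a factor. We normalize its value $dY$ at $o$ by the Gaussian formula

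$$\int \exp\,(AY_+,Y_-)\,dY=(\mathrm{sdet}\,A)^{-1},\tag{2.1}$$

for even invertible operators $A$ on $\mathfrak n$ such that the integral converges.

The integral of $\Pi(x)$ is even and commutes with $\mathfrak g$, so that

$$\int_{\mathcal M}\Pi(x)\,d\mu(x)=k(V,H)\,\mathbb 1 .\tag{2.2}$$

An invariant resolution of the identity therefore exists exactly when $k(V,H)\neq0$.

### 2.2 Atypicality

An *isotropic set* is a set $S$ of linearly independent roots with $(\beta,\beta')=0$ for all $\beta,\beta'\in S$. The largest possible $|S|$ is the *defect* $\mathrm{def}\,\mathfrak g$. All maximal isotropic sets orthogonal to the *shifted highest weight* $\lambda+\rho$ have the same size. This size, $\mathrm{atyp}\,V$, does not depend on $\mathfrak b$, and $V$ is *typical* when it is zero.

For an isotropic set $S$, let $\Delta_S$ be the set of roots orthogonal to $S$ other than $\pm S$. Put

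$$\mathfrak h^S=\bigcap_{\beta\in S}\ker\beta,\qquad \mathfrak a=\mathfrak h^S\oplus\bigoplus_{\alpha\in\Delta_S}\mathfrak g_\alpha,\qquad \widetilde W=\{w\in W:\ w(\pm S)=\pm S\}.$$

We use the following known facts. The first two can be read from the root systems (see Ref. 18).

**a)** The space $\mathfrak a$ is a subalgebra commuting with $e_\beta$ and $f_\beta$ for $\beta\in S$. Root vectors belonging to different elements of $S$ anticommute. The algebra $\mathfrak a$ is the direct sum of the central subspace $\mathrm{span}\{h_\beta\}$ and a basic superalgebra on which the form is nondegenerate. For $|S|=r$ the latter is $gl(m-r|n-r)$ or $osp(m-2r|2n-2r)$ in the two main series. For $r=1$ it is $\mathbb C$, $sl(2)$, $sl(3)$ in the three exceptional cases. The Weyl group $W_{\mathfrak a}$ is normal in $\widetilde W$.

**b)** For each algebra in the list, $W$ is transitive on the sets $\pm S$ of a given size.

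**c)** For typical $V$, Kac's character formula$^{20,21}$ gives

$$\dim V=2^{|\Delta_1^+|}\prod_{\alpha\in\Delta_0^+}\frac{(\lambda+\rho,\alpha)}{(\rho_0,\alpha)} .\tag{2.3}$$

The orbit $W(\lambda+\rho)$ is independent of $\mathfrak b$ and determines $V$ up to parity. No root is orthogonal to $\lambda+\rho$, and its stabilizer in $W$ is trivial.

For a finite dimensional $\mathfrak a$-module $X$ write $\mathrm{sch}\,X=\sum_E m_E(X)\,\mathrm{sch}\,E$. Here $E$ runs over the irreducible modules up to parity, whose supercharacters are linearly independent.

**d)** Let $V$ be irreducible. Suppose that, in some summand of $\mathfrak g$, the set $S$ has more roots than the atypicality of $V$ for that summand. Then all $m_E(V)$ vanish. If instead $S$ is a maximal isotropic set orthogonal to $\lambda+\rho$, then some $m_E(V)$ is nonzero. Every such $E$ is typical, with shifted highest weight $w(\lambda+\rho)|_{\mathfrak h^S}$ for some $w\in\widetilde W$.

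Statement d) restates results of Refs. 22–25, which are collected in Ref. 18. The translation is as follows. The $m_E(V)$ are the signed multiplicities in the cohomology of $V$ with respect to $\sum_{\beta\in S}e_\beta$. For each algebra in the list this cohomology is nonzero exactly when $|S|\le\mathrm{atyp}\,V$. It never contains an irreducible module with both parities, so there are no cancellations. Finally, for maximal $S$, comparison of central characters shows that every lift $\nu\in\mathfrak h^*$ of the shifted weight of $E$ lies in $w(\lambda+\rho+\mathrm{span}\,S)$ for some $w\in W$. Thus $\nu$ has atypicality $|S|$ and $E$ is typical. A generic lift is orthogonal to no isotropic roots except $\pm S$, which forces $w\in\widetilde W$.

### 2.3 Resolution of the identity

For a set of roots $R$ put

$$D_R(\nu)=\prod_{\alpha\in R\cap\Delta_1}(\nu,\alpha)\Big/\prod_{\alpha\in R\cap\Delta_0}(\nu,\alpha).$$

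Let $S$ be maximal among the isotropic sets **in $\Delta(\mathfrak l)$** orthogonal to $\lambda+\rho$. Then $|S|=\mathrm{atyp}\,U\le\mathrm{atyp}\,V$, where $U$ is regarded as an $\mathfrak l$-module. Define

$$\Gamma=\{w\in\widetilde W:\ w(\lambda+\rho)-(\lambda+\rho)\in\mathrm{span}\,S\}.$$

**Theorem.** *If $\mathrm{atyp}\,U<\mathrm{atyp}\,V$, then $k(V,H)=0$. If $\mathrm{atyp}\,U=\mathrm{atyp}\,V$, then*

$$k(V,H)=[\Gamma:\Gamma\cap W_{\mathfrak l}]\;D_{\Delta(\mathfrak n)\cap\Delta_S}(\lambda+\rho),\tag{2.4}$$

*and every factor in this expression is nonzero.*

The proof occupies Ch. 3.

The module $V$ is called *tame*$^{16}$ if, for some Borel subalgebra, there is an isotropic set of $\mathrm{atyp}\,V$ simple roots orthogonal to $\lambda+\rho$. Tame modules of the general linear and orthosymplectic series are classified in Refs. 26 and 27.

**Corollary.** *The Perelomov states of a highest weight vector with isotropy subalgebra $\mathfrak l$ resolve the identity invariantly if and only if $\mathrm{def}\,\mathfrak l=\mathrm{atyp}\,V$. A Borel subalgebra with this property exists if and only if $V$ is tame.*

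*Proof.* Each algebra in the list has a system of simple roots containing an isotropic set of maximal size. Choose such a system for $\mathfrak l$, keeping $\mathfrak n$ fixed. Since $\dim U=1$, the vector $|\psi_0\rangle$ is still a highest weight vector. The chosen roots are orthogonal to $\lambda$. They are also orthogonal to the new $\rho$, because they are simple and isotropic. Hence $\mathrm{atyp}\,U=\mathrm{def}\,\mathfrak l$, and the first claim follows from the theorem. If $\mathrm{def}\,\mathfrak l=\mathrm{atyp}\,V$, the same roots show that $V$ is tame.

Conversely, a simple isotropic root orthogonal to $\lambda+\rho$ is orthogonal to $\lambda$, and so belongs to $\Delta(\mathfrak l)$. For a Borel subalgebra exhibiting tameness we therefore have $\mathrm{atyp}\,U\ge\mathrm{atyp}\,V$. ∎

### 2.4 Kähler structure

In Ref. 2, $\mathcal M$ is called Kähler if it has an invariant metric and a compatible complex structure whose two-form is closed. The classical construction for flag manifolds$^{28}$ decides this question. It was carried out for low rank noncompact supergroups in Refs. 4 and 5.

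Consider Perelomov states, and suppose that the form is real on $\mathfrak h\cap i\,\mathrm{Lie}\,K$, as it is for the compact forms. The parabolic subalgebra $\mathfrak l\oplus\mathfrak n$ gives $\mathcal M$ an invariant complex structure. Let $\nu$ be a real weight orthogonal to $\Delta(\mathfrak l)$, extended by zero on the root spaces, and put

$$\omega_\nu(X,Y)=i\,\nu([X,Y]).$$

This defines an invariant two-form, because $\nu([\mathfrak l,\mathfrak g])=0$. It is closed by the Jacobi identity. It is of type $(1,1)$, because $\nu$ vanishes on the subalgebras $\mathfrak n$ and $\mathfrak n^-$. It is nondegenerate exactly when $(\nu,\alpha)\ne0$ for all $\alpha\in\Delta(\mathfrak n)$.

For even $\alpha\in\Delta(\mathfrak n)$ we have $f_\alpha|\psi_0\rangle\ne0$, so $2(\lambda,\alpha)/(\alpha,\alpha)>0$. Take $\nu=\mathrm{Re}\,\lambda+\epsilon(H,\cdot)$ with small $\epsilon>0$. Then $\omega_\nu$ is nondegenerate and its metric is definite on the body. Hence *every such SCS supermanifold is Kähler*.

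In particular $UOSP(1|2)/U(1)$ is Kähler, although its representations are only grade star. The conjecture in Ch. 5 of Ref. 2 is therefore false. In general the Kähler metric is not the one induced by the Killing form.

## 3. LOCALIZATION APPROACH TO THE RESOLUTION OF THE IDENTITY

### 3.1 A review of the ordinary case

Let $\mathfrak g$ be purely even, $\lambda$ regular and $L=T$. The trace of (2.2) gives $k\dim V=\mathrm{vol}(G_0/T)$. The highest weight matrix element of (2.2) expresses $k$ as the integral of

$$|\langle\psi_0|e^Y|\psi_0\rangle|^2=1+([h_\lambda,Y_+],Y_-)+\dots$$

Replacing $\lambda$ by $j\lambda$ raises this function to the power $j$. Laplace's method and (2.1) then give $k\sim\prod_{\alpha>0}(j\lambda,\alpha)^{-1}$ as $j\to\infty$. Weyl's dimension formula yields the classical value

$$\mathrm{vol}(G_0/T)=\prod_{\alpha\in\Delta_0^+}(\rho_0,\alpha)^{-1}.\tag{3.1}$$

### 3.2 Extension to a typical top

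The first lemma is in substance known$^{8,9,10}$. We derive it by Gorelik's argument, because we need the exact constant.

**Lemma 1.** *Let $\mathfrak l=\mathfrak h$. Then $k=D_{\Delta^+}(\lambda+\rho)$ for typical $V$, and $k=0$ otherwise.*

*Proof.* Let $\sigma$ be the parity operator and put $\sigma(x)=\sigma x\sigma$. Multiply (2.2) by $\sigma$ and take the supertrace:

$$k\dim V=\int\langle\psi_0|x^{-1}\sigma(x)|\psi_0\rangle\,d\mu(x).$$

Write $x=g_0e^\xi$, with $g_0\in G_0$ and $\xi=\xi_++\xi_-$ along $\mathfrak g_1$. Then $x^{-1}\sigma(x)=e^{-2\xi}$ does not depend on $g_0$. Therefore

$$k\dim V=\mathrm{vol}(G_0/T)\,\theta(\lambda),\qquad \theta(\lambda)=\langle\psi_0|\Theta|\psi_0\rangle,\qquad \Theta=\int e^{-2\xi}J(\xi)\,d\xi .\tag{3.2}$$

Here $J\,d\xi$ is the invariant measure on the purely odd space $G_0\backslash G$, with $J(0)=1$. The element $\Theta$ belongs to the enveloping algebra and is even, so $\theta$ is a polynomial on all of $\mathfrak h^*$.

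Put $d=|\Delta_1^+|$. There are $2d$ odd variables, and in normal ordering each Cartan factor uses at least two root vectors. Hence $\deg\theta\le d$. By (2.1), the part of degree $d$ is

$$\int\exp\big(2\lambda([\xi_+,\xi_-])\big)\,d\xi=2^d\prod_{\alpha\in\Delta_1^+}(\lambda,\alpha).\tag{3.3}$$

Invariance of the measure gives $g^{-1}\Theta\,\sigma(g)=\Theta$. Thus $\Theta\sigma$ commutes with $\mathfrak g$ and is a scalar on every Verma module. If the Verma module of weight $\lambda$ has a singular vector of opposite parity and weight $\lambda'$, it follows that $\theta(\lambda')=-\theta(\lambda)$. We use two standard families of such vectors$^{21}$, for $\alpha\in\Delta_1^+$.

* If $(\alpha,\alpha)=0$, one has $\lambda'=\lambda-\alpha$ for generic $\lambda$ on the hyperplane $(\lambda+\rho,\alpha)=0$. The restriction of $\theta$ to this hyperplane is a polynomial that changes sign under a translation, so it is zero.
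* If $(\alpha,\alpha)\ne0$, one has $\lambda'=\lambda-j\alpha$ for generic $\lambda$ with $2(\lambda+\rho,\alpha)=j(\alpha,\alpha)$, where $j$ is any positive odd integer. These weights are Zariski dense. Hence $\theta$ changes sign under the reflection of $\lambda+\rho$ in $\alpha$, and again vanishes for $(\lambda+\rho,\alpha)=0$.

These $d$ hyperplanes are distinct, so (3.3) gives $\theta(\lambda)=2^d\prod_{\alpha\in\Delta_1^+}(\lambda+\rho,\alpha)$. For atypical $V$ this is zero. For typical $V$, insert (3.1) and (2.3) in (3.2). ∎

**Lemma 2.** *Let the top $U$ be a typical $\mathfrak l$-module. Then $k(V,H)=D_{\Delta(\mathfrak n)}(\lambda+\rho)$ for typical $V$, and $k(V,H)=0$ otherwise.*

*Proof.* Integrate the projector on $|\psi_0\rangle$ over $G/T$, first along the fibres $L/T$ of $G/T\to G/L$ (see Ref. 30). The normalization (2.1) is multiplicative. By Lemma 1 for $\mathfrak l$, the fibre integral is $D_{\Delta^+(\mathfrak l)}(\lambda+\rho)\,\Pi$, with a nonzero coefficient. Dividing the result of Lemma 1 for $\mathfrak g$ by this coefficient proves the claim. ∎

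### 3.3 Reduction to a smaller superalgebra

Let $S\subset\Delta(\mathfrak l)$ be an isotropic set. Let $\mathfrak u$ be the sum of the root spaces whose roots are not orthogonal to $S$. Put

$$Q=\sum_{\beta\in S}(e_\beta+c_\beta f_\beta),\qquad Q^2=\sum_{\beta\in S}c_\beta h_\beta\in\mathfrak h^S .$$

We choose the numbers $c_\beta$ generically, so that $\mathrm{ad}\,Q$ is invertible on $\mathfrak u$. By a), $Q$ commutes with $\mathfrak a$. We also write $Q$ for the corresponding vector field on $\mathcal M$.

Let $\Omega$ be the set of double cosets $W_{\mathfrak a}wW_{\mathfrak l}$ with $w^{-1}S\subset\Delta(\mathfrak l)$. For such $w$ we have $wH\in\mathfrak h^S$. The orbit $Z_w$ of $w\cdot o$ under $\mathfrak a$ is then the states supermanifold of $\mathfrak a$ defined by $wH$. Let $d\mu_w$ be its measure, normalized as in (2.1).

**Lemma 3.** *If $F$ is an even smooth function on $\mathcal M$ with $QF=0$, then*

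$$\int_{\mathcal M}F\,d\mu=\sum_{w\in\Omega}\int_{Z_w}F\,d\mu_w .\tag{3.4}$$

*Proof.* For $X\in\mathfrak g$ put $\phi_X(x)=(X,\mathrm{Ad}_xH)$. The map $X\mapsto\phi_X$ is equivariant, so $Q\phi_X=\phi_{[Q,X]}$.

On the body, $\mathrm{Ad}_xH\in i\,\mathrm{Lie}\,K$, so the functions $\phi_{h_\beta}$ are real there. For the even roots $\alpha$ of $\mathfrak u$, choose nonzero $X_\alpha\in\mathfrak g_\alpha$ such that $\phi_{X_\alpha}$ and $\phi_{X_{-\alpha}}$ are complex conjugate on the body. Define

$$\Psi=\sum_\alpha\phi_{(\mathrm{ad}Q)^{-1}X_\alpha}\,\phi_{X_{-\alpha}}+\sum_{\beta\in S}\phi_{f_\beta}\phi_{h_\beta},\qquad\Phi=Q\Psi .$$

The function $\Psi$ has weight zero under $\mathfrak h^S$, so $Q\Phi=Q^2\Psi=0$. By invariance of the measure,

$$\frac d{dt}\int Fe^{-t\Phi}d\mu=-\int Q\big(\Psi Fe^{-t\Phi}\big)\,d\mu=0 .\tag{3.5}$$

We may therefore compute the integral in the limit $t\to+\infty$.

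*The zeros of $\Phi$.* The body of $\Phi$ is

$$\Phi_0=\sum_\alpha|\phi_{X_\alpha}|^2+\sum_{\beta\in S}\phi_{h_\beta}^2\ge0 .$$

The first sum vanishes exactly when $\mathrm{Ad}_xH$ lies in the reductive algebra $\mathfrak h+\mathfrak a_0$. The compact group of $[\mathfrak a_0,\mathfrak a_0]$ then conjugates $\mathrm{Ad}_xH$ to some $wH$, unique up to $W_{\mathfrak a}$. The second sum becomes $\sum_\beta\beta(wH)^2$, which vanishes exactly when $w^{-1}S\subset\Delta(\mathfrak l)$. So the zero set of $\Phi_0$ is the disjoint union of the bodies of the $Z_w$, $w\in\Omega$.

On the whole supermanifold $Z_w$ we have $\mathrm{Ad}_xH\in\mathfrak a$. This subalgebra is orthogonal to $\mathfrak u$, $f_\beta$ and $h_\beta$. Every term of $\Phi$ is thus a product of two functions vanishing on $Z_w$.

The normal space at $w\cdot o$ is $\mathfrak m=\mathfrak m^+\oplus\mathfrak m^-$, the sum of the positive and negative eigenspaces of $\mathrm{ad}(wH)$ in $\mathfrak u$. The derivative of $\mathrm{Ad}_xH$ along $Y\in\mathfrak m$ is $[Y,wH]\in\mathfrak u$, which is nonzero for $Y\ne0$. The same holds at the other points of the body of $Z_w$, because $\mathfrak a$ preserves $\mathfrak u$. Hence the normal Hessian of $\Phi_0$ is positive definite. Moreover $Q$ preserves $\mathfrak m^\pm$ and is invertible on them, so their even and odd dimensions agree.

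*The limit.* Away from the $Z_w$, the integrand is $e^{-t\Phi_0}$ times a polynomial in $t$, and its contribution tends to zero.

Near $Z_w$ use a partition of unity and coordinates $x=s(y)e^Yw\cdot o$. Here $Y\in\mathfrak m$, and $s(y)$ is a local section over $Z_w$ with values in the group of $\mathfrak a$. Since $s(y)$ commutes with $Q$, and $Q$ fixes $w\cdot o$, the vector field $Q$ acts linearly on $Y$ and does not act on $y$. At $Y=0$ the measure is $d\mu_w(y)\,dY$.

Now rescale $Y\to Y/\sqrt t$. The Berezinian of this substitution is one, by the equality of dimensions. The function $t\Phi$ tends to its quadratic part $q_y(Y)$, which is $Q$-invariant and has positive definite body. The coefficients of the rescaled integrand are bounded, uniformly for $t\ge1$, by a polynomial times a Gaussian in the even components of $Y$. By dominated convergence, the contribution of $Z_w$ is

$$\int_{Z_w}F(y)\Big(\int_{\mathfrak m}e^{-q_y(Y)}dY\Big)d\mu_w(y).$$

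The inner integral equals one, as shown in the Appendix. ∎

### 3.4 Proof of the theorem

Take $S$ as in Sec. 2.3 and put $c=\lambda(H)$.

*A formula for $k$.* For $h\in\mathfrak h^S$ the function $F(x)=\mathrm{str}\,(e^h\Pi(x))$ is $Q$-invariant. Its integral over $\mathcal M$ is $k(V,H)\,\mathrm{sch}\,V(h)$.

On $Z_w$, the operator $\Pi(x)$ is a polynomial in $wH$ conjugated by an element of the group of $\mathfrak a$. It therefore preserves an $\mathfrak a$-composition series of $V$, and the supertrace is a sum over the composition factors. On a factor $E$, the operator $\Pi(x)$ is zero unless $c$ is the top eigenvalue of $wH$ on $E$. In that case it is the coherent state projector of $E$, and we say that $w$ *contributes* to $E$. Lemma 3 gives

$$k(V,H)\sum_Em_E(V)\,\mathrm{sch}\,E=\sum_Em_E(V)\,\mathrm{sch}\,E\sum_{w\text{ contributing to }E}k(E,wH).$$

By linear independence, for **every** $E$ with $m_E(V)\ne0$,

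$$k(V,H)=\sum_{w\in\Omega\text{ contributing to }E}k(E,wH).\tag{3.6}$$

*Choice of $E$.* Taking an eigenspace of $wH$ is an exact operation, and an irreducible module is determined by its top. So if $w$ contributes to $E$, then

$$m_E(V)=m_{\mathrm{top}\,E}(wU),\tag{3.7}$$

where the right side refers to the algebra $\mathfrak a\cap w\mathfrak l$.

Apply d) to the $\mathfrak l$-module $U$. By (3.7), there is an $E$ with $m_E(V)\ne0$ to which $w=1$ contributes, and every such $E$ has a typical top.

On $\mathfrak h^S$ we have $\rho_{\mathfrak n}=\rho_{\mathfrak n\cap\mathfrak a}$, since $Q$ pairs the even and odd parts of $\mathfrak n\cap\mathfrak u$. By d), the shifted highest weight of every such $E$ therefore has the form

$$w_0(\lambda+\rho)|_{\mathfrak h^S},\qquad w_0\in\widetilde W\cap W_{\mathfrak l}.\tag{3.8}$$

Fix one such $E$, and let $\nu$ be its shifted highest weight. The module $E$ is typical exactly when no isotropic root of $\Delta_S$ is orthogonal to $\lambda+\rho$. This says that $S$ is maximal in $\Delta$ as well, that is, $\mathrm{atyp}\,U=\mathrm{atyp}\,V$.

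*The contributing cosets.* Let $w$ contribute to $E$. By (3.7), the supercharacter of $U$ does not vanish on $\mathfrak h^{w^{-1}S}$. By d), the set $w^{-1}S$ has at most as many roots as $S$ in each summand of $\mathfrak l$. The totals agree, so the numbers agree in each summand. By b), we can choose the representative $w$ in $\widetilde W$.

The contributing double cosets are thus cosets $w\Xi$ in $\widetilde W$, where

$$\Xi=W_{\mathfrak a}\,(\widetilde W\cap W_{\mathfrak l}).$$

An element $w\in\widetilde W$ acts on $\mathfrak a$ by an automorphism preserving the form. Let $E^w$ be the twist of $E$ by this automorphism. Then

$$m_{E^w}(V)=m_E(V),\qquad k(E,wH)=k(E^w,H),$$

and $w$ contributes to $E$ exactly when $1$ contributes to $E^w$. In that case the top of $E^w$ is typical, and Lemma 2 applies.

If $\mathrm{atyp}\,U<\mathrm{atyp}\,V$, then all the $E^w$ are atypical and every term of (3.6) is zero. This proves the first assertion.

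*The count.* Now let $E$ be typical, and let $\Gamma_\nu$ be the stabilizer of $\nu$ in $\widetilde W$. The shifted highest weight of $E^w$ lies in $W_{\mathfrak a}w^{-1}\nu$. If $w$ contributes, (3.8) shows that it also lies in $(\widetilde W\cap W_{\mathfrak l})\nu$. Hence $w\in\Gamma_\nu\Xi$.

Conversely, if $w\in\Gamma_\nu$, then $E^w\simeq E$ up to parity, by c). So $w$ contributes, and its term is $k(E,H)$. All terms of (3.6) are therefore equal, and Lemma 2 gives

$$k(V,H)=[\Gamma_\nu:\Gamma_\nu\cap\Xi]\;D_{\Delta(\mathfrak n)\cap\Delta_S}(\nu).\tag{3.9}$$

By c), none of the factors vanishes.

We claim that $\Gamma_\nu\cap\Xi=\Gamma_\nu\cap W_{\mathfrak l}$. Let $uv$ fix $\nu$, with $u\in W_{\mathfrak a}$ and $v\in\widetilde W\cap W_{\mathfrak l}$. Then $v\nu\in W_{\mathfrak a}\nu$, so twisting by $v$ preserves $E$. Since $v$ fixes $H$, it also preserves the typical top of $E$. By c) for $\mathfrak a\cap\mathfrak l$, we have $v\nu=u'\nu$ for some $u'\in W_{\mathfrak a}\cap W_{\mathfrak l}$. Now $uu'\in W_{\mathfrak a}$ fixes $\nu$, so $uu'=1$. Hence $uv\in W_{\mathfrak l}$, which proves the claim.

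Finally, the element $w_0$ of (3.8) conjugates $\Gamma$ to $\Gamma_\nu$, belongs to $W_{\mathfrak l}$ and permutes $\Delta(\mathfrak n)\cap\Delta_S$. Thus (3.9) is (2.4). ∎

## 4. EXAMPLES

### 4.1 The rank one cases: $u(1|1)$ and $uosp(1|2)$

For the two dimensional representations of $u(1|1)$, with the supertrace form, $k$ is the eigenvalue of the central generator.

For $uosp(1|2)$ the positive roots are an odd root $\delta$ and the even root $2\delta$. All irreducible representations are typical, and

$$k=\frac{(\lambda+\rho,\delta)}{(\lambda+\rho,2\delta)}=\frac12$$

for every nonzero spin.

### 4.2 Dependence on the base vector: $su(2|1)$

With the raising operators of Ref. 2, both simple roots are odd and $\rho=0$. In terms of the spin $j$ and the charge $q$, the numbers $(\lambda,\alpha)$ are $j\mp q$ for the odd roots and $2j$ for the even root. For the nondegenerate series,

$$k=\frac{j^2-q^2}{2j}.$$

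For the degenerate series $q=\pm j$, the isotropy algebra $u(1|1)$ has defect one. The product in (2.4) is empty and $k=1$.

The supermanifold $SU(2|1)/(U(1)\times U(1))$ is Kähler by Sec. 2.4, as expected in Ref. 2. Since $\rho=0$, the Berezinian of its holomorphic tangent bundle is equivariantly trivial. Its invariant Kähler metrics for this complex structure are therefore Ricci flat (compare Ref. 29).

Now take the three dimensional representation, with the $su(2)$ singlet as base vector. This is a highest weight vector for another Borel subalgebra, and $\mathcal M=SU(2|1)/U(2)$. Here $\mathrm{def}\,\mathfrak l=0$ and $\mathrm{atyp}\,V=1$, so $k=0$.

This can be checked directly. The unnormalized state $(\eta_1,\eta_2,1)$ has squared norm $\mathcal N=1+\eta_1^*\eta_1+\eta_2^*\eta_2$. The invariant density, computed in Ref. 2, is $\mathcal N$, while $|\langle\psi_0|x\rangle|^2=\mathcal N^{-1}$. So $k$ is the Berezin integral of a constant. Thus even a star representation with a Kähler states supermanifold may fail to resolve the identity.

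### 4.3 The unitary series: $u(m|n)$

Order the $m+n$ weights $\varepsilon_u$ of the defining representation according to $\mathfrak b$, and put $y_u=(\lambda+\rho,\varepsilon_u)$. The element $H$ divides the indices into consecutive blocks.

Within each block, delete as many disjoint pairs of opposite parity with equal $y$ as possible. Let $r_i$ be the number of pairs deleted from block $i$. If two surviving indices of opposite parity still have equal $y$, then $k=0$. Otherwise $\Gamma$ is the group of permutations of the deleted pairs, and

$$k=\frac{(\sum_ir_i)!}{\prod_ir_i!}\ \prod_{u<v}(y_u-y_v)^{\pm1}.\tag{4.1}$$

The product runs over surviving indices in different blocks. The exponent is $+1$ for opposite parities and $-1$ for equal parities.

For the $p$-th supersymmetric power of the defining representation, on $\mathbb{CP}^{m-1|n}$, this gives $k=p!/(p+m-n-1)!$, read as zero when $p+m-n\le0$. At $p=0$ one recovers Voronov's volume$^{11}$, up to normalization.

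For Perelomov states, at most one block contains indices of both parities. Indeed, on each block $\lambda$ is a multiple of the supertrace. For two mixed blocks, dominance under $gl(m)$ and under $gl(n)$ gives opposite inequalities between the two multiples. They are then equal, so an even lowering operator joining the blocks annihilates $|\psi_0\rangle$. This is impossible, because $\mathfrak l$ is the full isotropy subalgebra. The multinomial factor in (4.1) is therefore one.

It follows that for $u(2|2)$ a proper isotropy subalgebra has defect at most one. A representation of atypicality two and dimension greater than one then has $k=0$ for the Perelomov states of **every** highest weight vector. The fourteen dimensional representation on $psl(2|2)$ is an example.

### 4.4 A nontrivial index: $uosp(2m|2n)$

Let $2\le m\le n$ and $s=n-m+1$. Use the standard weights, with $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$ and with $\epsilon_1$ first in the ordering. Take $\lambda=p\,\epsilon_1$ with $p\ge1$.

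The isotropy subalgebra $\mathbb C\oplus osp(2m-2|2n)$ has defect $m-1$, and $\mathfrak a$ is $osp(2|2s)$ plus a centre. The $\epsilon_1$-coordinate of $\lambda+\rho$ is $p-s$. Its surviving $\delta$-coordinates are $1,\dots,s$, up to sign.

An element of $\Gamma$ can reverse an odd number of roots of $S$ only if it also reverses $\epsilon_1$. This is possible exactly when $p=s$. All other elements of $\Gamma$ belong to $W_{\mathfrak l}$. Therefore

$$k=(1+\delta_{p,s})\prod_{j=1}^{s}\big((p-s)^2-j^2\big).\tag{4.2}$$

In the range $1\le p\le2s$ only $p=s$ gives a resolution of the identity. There the constant is twice the value obtained by continuing the formula from large $p$, so (2.4) cannot be found by continuation in the highest weight.

## 5. CONCLUSIONS

We have computed the integral of the coherent state projectors for all finite dimensional irreducible representations and all parabolic subalgebras of the basic classical Lie superalgebras. It is nonzero exactly when the representation and its top have the same atypicality, and it is then given by (2.4). The typical case and the volumes of flag supermanifolds are special cases of this formula.

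For highest weight Perelomov states, the resolution of the identity asserted in Ref. 2 holds exactly when the defect of the isotropy subalgebra equals the atypicality. The raising operators can be chosen to achieve this precisely for the tame representations. The Kähler property holds for all these states and does not require a star representation.

Infinite dimensional representations of noncompact forms, and superalgebras without an even invariant form, have not been treated.

## Appendix

**The normal Gaussian integral.** Let $q$ be an even $Q$-invariant quadratic form on $\mathfrak m=\mathfrak m^+\oplus\mathfrak m^-$ with positive definite body. Its coefficients may depend on even and odd parameters on which $Q$ does not act. We show that $\int e^{-q}dY=1$.

First consider $q^0(Y)=-(AY_+,Y_-)$. Choose $A$ diagonal on the even root vectors of $\mathfrak m^+$, with entries that make the body of $q^0$ positive definite. There $A$ commutes with $Q^2$, so it extends uniquely to an even operator on $\mathfrak m^+$ commuting with $Q$. Then $q^0$ is $Q$-invariant. The even and odd blocks of $A$ are conjugate by $Q$, so $\mathrm{sdet}\,A=1$. By (2.1), $\int e^{-q^0}dY=1$.

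Next let $R$ be the odd linear vector field defined by $(\mathrm{ad}\,Q)^{-1}$. The anticommutator of $Q$ and $R$ is a nonzero multiple of the Euler vector field. Every $Q$-invariant quadratic form is therefore $Q$-exact, and in particular $q-q^0=Q\chi$ for some $\chi$.

The forms $q^\tau=q^0+\tau(q-q^0)$ have positive definite body for $0\le\tau\le1$. Since $dY$ is $Q$-invariant,

$$\frac d{d\tau}\int e^{-q^\tau}dY=-\int Q\big(\chi e^{-q^\tau}\big)\,dY=0 .$$

Hence $\int e^{-q}dY=1$.
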